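\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}

\title[Algebraic knots and two-stranded torus knots]{The cobordism distance between algebraic knots and two-stranded torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We determine the smooth cobordism distance between every algebraic knot and every two-stranded torus knot. It equals the lower bound given by the invariants $\tau$ and $\Upsilon(1)$, and can be read off from the multiplicity sequence. This also yields the exact distance from an algebraic knot to the set of alternating knots.
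\end{abstract}

\maketitle

\section{Introduction}

The cobordism distance $d(K,L)$ of two knots is the least genus of a smooth, connected, oriented surface in $S^3 \times [0,1]$ that joins them. It is at least $|\tau(K)-\tau(L)|$ and at least $|\upsilon(K)-\upsilon(L)|$, where $\tau$ and $\upsilon=\Upsilon(1)$ are the concordance invariants of~\cite{OS} and~\cite{OSS}. Exact values are scarce, even among torus knots. The distance to the knots $T(2,n)$ is of particular interest. Indeed, $T(2,k+1)$ is the link of the singularity $A_k$, and computing this distance is the smooth version of asking which $A_k$ appear in the deformations of a given plane curve singularity.

In this paper we solve that problem for all algebraic knots, i.e. for the links of all irreducible germs of plane curves. These include the positive torus knots.

\begin{theorem} Let $K$ be an algebraic knot and let $L=T(2,n)$, with $n$ odd. Then
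$$d(K,L)=\max\{|\tau(K)-\tau(L)|,\ |\upsilon(K)-\upsilon(L)|\}.$$
\end{theorem}

The right-hand side is explicit. Let $m_1,m_2,\ldots$ be the multiplicities of the germ and of its successive strict transforms, and put
$$g=\sum_i \frac{m_i(m_i-1)}{2}, \qquad u=\sum_i \left\lfloor \frac{m_i^2}{4} \right\rfloor.$$
The first number is the genus of $K$~\cite{M}. For positive odd $n$ we will show that
\begin{equation}\label{formula}
d(K,T(2,n))=\frac{g-u+|g+u+1-n|}{2}.
\end{equation}
For $K=T(p,q)$, the $m_i$ are the sides of the squares into which the Euclidean algorithm cuts a $p \times q$ rectangle. Everything rests on the cobordisms provided by the next statement. They are optimal, in the sense that they realise the difference of the Milnor numbers.

\begin{theorem} Let $K$ be an algebraic knot and let $k \geq 0$. There is a connected cobordism of Euler characteristic $k-2g$ between $T(2,k+1)$ and $K$ if and only if $k \leq g+u$.
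\end{theorem}

For example, the multiplicities of $T(5,7)$ are $5,2,2,1,1$, so that $g=12$ and $u=8$. This knot is at distance two from $T(2,21)$.

Theorem~1 was proved by Feller~\cite{F} for torus knots of braid index $3$ and $4$, and by Baader, Feller, Lewark and Zentner~\cite{BFLZ} for braid index $6$. To our knowledge, no other braid index above two had been settled. For large braid index, Orevkov~\cite{O} and Feller~\cite{F} found optimal cobordisms between $T(p,p)$ and $T(2,n)$ with $n \sim \frac{2}{3}p^2$. Baader and Feller~\cite{BF} then used curves of Hirano to determine the distance between these two families of links up to an error linear in $p$.

Alternating knots satisfy $\upsilon=-\tau$~\cite{OS,OSS}, whereas $\tau(K)=g$ and $\upsilon(K)=-u$ (see Section~5). Hence no alternating knot is closer to $K$ than $(g-u)/2$. Comparing with~\eqref{formula}, we obtain the following.

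\begin{corollary} The cobordism distance from an algebraic knot to the set of alternating knots is $\lceil (g-u)/2 \rceil$. It is attained by a two-stranded torus knot.
\end{corollary}

In Baader's classification~\cite{B} of positive braids of maximal signature, braid relations and deletions of generators expose subsurfaces of Dynkin type in a fibre surface. In Section~2 we use similar moves, with conjugates of generators allowed, to cut a full twist into pieces of type $A$ with as little waste as possible. Sliding generators along pairs of strands is an idea taken from~\cite{BFLZ}. An algebraic knot is assembled from one full twist for each $m_i$, by the process of blowing down and translating due to A'Campo~\cite{AC}. The main point is to join the pieces of all these full twists without any further waste. This is done in dimension four, in Sections~3 and~4.

\section{Full twists}

For $a,b$ in the braid group $B_m$ we write $a \geq b$ if $ab^{-1}$ is quasipositive, i.e. a possibly empty product of conjugates of $\sigma_1$. The \emph{loss} of such an inequality is the difference of the exponent sums. The relation is transitive and is preserved by left and right multiplication, as well as by the reversal $a \mapsto \overline{a}$ of braid words. Deleting a letter $\sigma_i$ from a word gives an inequality of loss one.

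Let $\Delta_m^2 \in B_m$ be the full twist. Since it is central, $\Delta_m^2 \geq b$ implies the same inequality for all conjugates of $b$. Put
$$h(m)=\frac{m(m-1)}{2}+\left\lfloor \frac{m^2}{4} \right\rfloor=m(m-1)-\left\lfloor \frac{(m-1)^2}{4} \right\rfloor,$$
so that $g+u=\sum h(m_i)$. For $c \in \Z^{m-1}$, put
$$\alpha(c)=\sigma_1^{c_1}\sigma_3^{c_3}\sigma_5^{c_5}\cdots, \qquad \beta(c)=\sigma_2^{c_2}\sigma_4^{c_4}\sigma_6^{c_6}\cdots.$$
Negative exponents are allowed throughout this section.

\begin{lemma}\label{twist} Let $m \geq 2$ and $I \subset \{2,\ldots,m-1\}$. There are integers $c_i$, $i \in \{2,\ldots,m-1\} \setminus I$, with the following property. Choose any integers $c_i$, $i \in I$, and define $c_1$ by $\sum_{i=1}^{m-1} c_i=h(m)-|I|$. Then
$$\Delta_m^2 \geq \alpha(c)\beta(c).$$
\end{lemma}

In words, we can keep $h(m)$ crossings, and prescribing an exponent costs one of them.

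\begin{proof} We use induction from $m-2$ to $m$. For $m=2$ we have $\Delta_2^2=\sigma_1^2$, and for $m=1$ there is nothing to prove. Let $m \geq 3$. The braid
$$Y_m=(\sigma_2\sigma_1)(\sigma_3\sigma_2)\cdots(\sigma_{m-1}\sigma_{m-2})$$
carries the first two strands across the others. Thus $Y_m\sigma_{m-1}=\sigma_1Y_m$ and $Y_m\sigma_i=\sigma_{i+2}Y_m$ for $i \leq m-3$. The half twist is invariant under reversal and satisfies $\Delta_m=\sigma_1Y_m\Delta_{m-2}$. Therefore
\begin{equation}\label{split}
\Delta_m^2=\sigma_1\,Y_m\,\Delta_{m-2}^2\,\overline{Y}_m\,\sigma_1.
\end{equation}

We have $Y_2=1$, $Y_3=\sigma_2\sigma_1$ and $Y_{k+3}=Y_{k+1}X_k$, where
$$X_k=\sigma_{k+1}\sigma_k\sigma_{k+2}\sigma_{k+1}.$$
For every $t \in \Z$,
\begin{align}
X_k &\geq \sigma_k\,\sigma_{k+2}\,\sigma_{k+1}, \label{X1}\\
X_k &=\sigma_k^t\,X_k\,\sigma_{k+2}^{-t} \geq \sigma_k^{1+t}\,\sigma_{k+2}^{1-t}, \label{X2}\\
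X_k &\geq \sigma_{k+1}\sigma_k\sigma_{k+1}=\sigma_k^t\,(\sigma_{k+1}\sigma_k\sigma_{k+1})\,\sigma_{k+1}^{-t} \geq \sigma_k^{1+t}\,\sigma_{k+1}^{1-t}. \label{X3}
\end{align}
The losses are one, two and two. Each of these inequalities has the form $X_k \geq \sigma_k^{p}\sigma_{k+2}^{q}\sigma_{k+1}^{r}$. Since $Y_{k+1}\sigma_k=\sigma_1Y_{k+1}$ and $Y_{k+1}$ commutes with $\sigma_{k+2}$, it implies
$$Y_{k+3} \geq \sigma_1^{p}\,\sigma_{k+2}^{q}\,Y_{k+1}\,\sigma_{k+1}^{r}.$$
We iterate this over the positive values among $k=m-3,m-5,\ldots$, choosing one of the three inequalities for each $k$. The result is
\begin{equation}\label{pass}
Y_m \geq \sigma_1^{\sum p_k}\cdot\prod_k \sigma_{k+2}^{q_k}\cdot Y\cdot\prod_k \sigma_{k+1}^{r_k},
\end{equation}
where $Y=1$ if $m$ is even and $Y=\sigma_2\sigma_1$ if $m$ is odd. The indices $k+1$ and $k+2$ run exactly once through $2,\ldots,m-1$, except that $2$ is missing if $m$ is odd.

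We estimate the factor $Y_m$ of~\eqref{split} by~\eqref{pass}, using~\eqref{X2} if $k+2 \in I$ and~\eqref{X1} otherwise. We estimate $\overline{Y}_m$ by the reverse of~\eqref{pass}, using~\eqref{X3} if $k+1 \in I$ and~\eqref{X1} otherwise.

Call $\sigma_i$ \emph{outer} if $i \equiv m-1 \pmod 2$ and \emph{inner} otherwise. The inductive hypothesis with empty index set gives, after a conjugation, $\Delta_{m-2}^2 \geq PQ$, where $P$ is a word in outer letters and $Q$ is a word in inner letters. Before estimating $Y_m$, we move $P$ to its left, which raises the indices in $P$ by two. Altogether,
$$\Delta_m^2 \geq \sigma_1^{a}\,P_1\,Y\,Q_1\,\overline{Y}\,P_2\,\sigma_1^{b},$$
where $P_1,P_2$ are words in outer letters of index at least three and $Q_1$ is a word in inner letters.

If $m$ is even, the right-hand side is conjugate to a braid $\alpha(c)\beta(c)$.

If $m$ is odd, the letter $\sigma_2$ occurs exactly twice, in $Y$ and in $\overline{Y}$. We delete the first. If $2 \in I$, we estimate the second by
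\begin{equation}\label{X4}
\sigma_2 \geq \sigma_1^{1+t}\,\sigma_2^{-t}\,\sigma_1^{-1}.
\end{equation}
This has loss one and follows from $\sigma_1\sigma_2\sigma_1=\sigma_1^t(\sigma_1\sigma_2\sigma_1)\sigma_2^{-t} \geq \sigma_1^{t+2}\sigma_2^{-t}$. The words $P_1,P_2$ consist of even letters and commute with $\sigma_1$. So we may cyclically move the final power of $\sigma_1$ to the front, then $P_1$ to the end, and again obtain a braid $\alpha(c)\beta(c)$.

We have treated $m-2$ factors $X_k$ or $\overline{X}_k$ if $m$ is even. If $m$ is odd, we have treated $m-3$ of them and deleted one $\sigma_2$. In both cases the total loss is
$$\left\lfloor \frac{(m-3)^2}{4} \right\rfloor+m-2+|I|=\left\lfloor \frac{(m-1)^2}{4} \right\rfloor+|I|,$$
as required. Finally, each $i \in I$ has its own free parameter $t$, coming from~\eqref{X2}, \eqref{X3} or~\eqref{X4}. It adds $t$ to $c_1$, subtracts $t$ from $c_i$, and leaves the other exponents unchanged.
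\end{proof}

\section{Boxes and strips}

Let $B \subset \C^2$ be a ball. A \emph{surface with boxes} consists of finitely many disjoint bidiscs $S \times D$ in the interior of $B$, the \emph{boxes}, and a compact oriented surface $\Sigma$, properly embedded in the complement of their interiors. The boxes are embedded smoothly, preserving the orientation. We require that each box extends to a slightly larger bidisc $S' \times D$ in which $\Sigma$ avoids $S' \times \partial D$ and is an orientation-preserving double cover of $S' \setminus \operatorname{int} S$. Over $\partial S$ we then see the closure of a $2$-braid $\sigma_1^c$. We call $c \in \Z$ the \emph{weight} of the box.

A box of weight $c \geq 1$ is a placeholder for the fibre surface of $A_{c-1}$. Accordingly, summing over all boxes, we define
$$e(\Sigma)=\chi(\Sigma)+\sum (2-c), \qquad \operatorname{rk}(\Sigma)=\sum (c-1).$$
A box of weight $1$ or $0$ can be \emph{filled} with one or two discs, respectively. This removes the box and preserves $e$. If there is exactly one box, of weight $N$, then its complement is $S^3 \times [0,1]$. In that case $\Sigma$ is a cobordism from $T(2,N)$ to $\Sigma \cap \partial B$, with
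\begin{equation}\label{euler}
\chi(\Sigma)=e(\Sigma)+N-2.
\end{equation}

We will also be given two \emph{axes}. These are properly embedded oriented discs in $B$ that avoid the boxes and meet $\Sigma$ transversely and positively.

A \emph{strip} is an embedded rectangle $J \times [-1,1]$, where $J \subset \C$ is an arc, that has a \emph{product neighbourhood}. By this we mean an orientation-preserving extension of the embedding to a neighbourhood $U \times V \subset \C \times \C$, in which $\Sigma$ consists of the two sheets $U \times \{\pm 1\}$, oriented by $U$. A strip is disjoint from the boxes and axes, apart from the following two ways of ending.

It \emph{ends on an axis} if the fibre $V$ over that end of $J$ lies in the axis. It \emph{ends on a box} $S \times D$ if the part of $U \times V$ beyond that end lies in the box, each fibre $V$ being contained in a fibre $D$. The two sheets then stop at the box. A strip with one end on a box and the other on an axis, or on a second box, \emph{joins} the two.

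\begin{lemma}\label{merge} Two distinct boxes joined by a strip can be merged into a single box, whose weight is the sum of their weights. This preserves $e$, as well as all strips disjoint from the given one.
\end{lemma}

\begin{proof} Take the union of the two boxes and a thin product neighbourhood of the strip, with its fibres widened near the ends to match those of the boxes. This is a disc bundle over a disc, hence a bidisc. The two sheets are trivial along the strip, so the exponents of the closed braids add up. We have cut $\Sigma$ along two arcs, which raises $\chi(\Sigma)$ by two, while $\sum(2-c)$ drops by two.
\end{proof}

Next we turn Lemma~\ref{twist} into a replacement for an ordinary $m$-fold point. Fix angles $\pi/4<\theta_1<\theta_2<\theta_3=\pi/2$, and use coordinates $(x,z)$ on $\C^2$.

\begin{lemma}\label{piece} Let $0<y_1<\ldots<y_m<R$ and $\rho>0$, and suppose that $\Delta_m^2 \geq \alpha(c)\beta(c)$. The bidisc $\{|x| \leq \rho,\ |z| \leq R\rho\}$ contains a surface with boxes $Q_1,\ldots,Q_{m-1}$, of weights $c_1,\ldots,c_{m-1}$, with the following properties.
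\begin{enumerate}
\item[(i)] Near the boundary it is the union of the lines $z=y_kx$. All its components reach the boundary, and $e=m-m(m-1)$.
\item[(ii)] Three strips run from each $Q_k$ to the boundary. Near the boundary they are given by
$$\arg x=(-1)^k\theta_j, \qquad z/x \in [y_k,y_{k+1}] \qquad (j=1,2,3),$$
with product neighbourhoods fibred over $x$. All these strips are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof} The braids $\alpha^{-1}\Delta_m^2\beta^{-1}$ and $\beta^{-1}\Delta_m^2\alpha^{-1}$ are conjugate and quasipositive. So $\Delta_m^2$ is a product that has $\alpha$ at one end, $\beta$ at the other, and $m(m-1)-\sum c_k$ conjugates of $\sigma_1$ in between.

In the disc $|x| \leq \rho$, with base point $\rho$, choose a small disc $S_+$ in the first quadrant, a small disc $S_-$ in the fourth quadrant, and one point in the left half for each conjugate of $\sigma_1$. The factorisation prescribes a monodromy on the complement of these discs and points, equal to $\beta$ around $S_+$ and to $\alpha$ around $S_-$. It defines an $m$-sheeted braided surface in the sense of Rudolph~\cite{R}, with a simple branch point over each chosen point. As the total monodromy is $\Delta_m^2$, the surface can be taken to equal the given lines near $|x|=\rho$.

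The factors $\sigma_k^{c_k}$ of $\beta$ are supported in disjoint discs of the fibre. They define boxes $Q_k$ over $S_+$, and the remaining sheets extend over $S_+$. We do the same for $\alpha$ over $S_-$. The Riemann--Hurwitz formula gives the value of $e$. Every component covers the complement of $S_+ \cup S_-$, and so reaches the boundary. This proves (i).

For (ii), join the points $\rho e^{\pm i\theta_j}$ to $S_\pm$ by three parallel paths in the corresponding quadrant. Transport the segment $[y_kx,y_{k+1}x]$ along the upper paths if $k$ is even and along the lower paths if $k$ is odd. By the choice of monodromy, it arrives as the arc joining the two strands of $Q_k$. Different strips over the same path have disjoint arcs in every fibre.
\end{proof}

For $m=1$ the piece is a single disc, without boxes.

\section{Construction}

Let $C$ be an irreducible germ at the origin of $\C^2$, different from the coordinate axes $E_1=\{x=0\}$ and $E_2=\{z=0\}$. Let $B$ be any Milnor ball for $C \cup E_1 \cup E_2$. A \emph{wiring} of $C$ consists of the following data.

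\begin{enumerate}
\item[(W1)] A connected surface with boxes $\Sigma \subset B$ that equals $C$ near $\partial B$, avoids the origin, and has $E_1,E_2$ as axes.
\item[(W2)] For $j=1,2$, an embedded arc $\gamma_j \subset E_j$ that starts at the origin, passes through all points of $\Sigma \cap E_j$ and ends at the last one. The subarcs between consecutive points of $\Sigma \cap E_j$ are called \emph{gaps}. Each gap is one end of a strip whose other end is on a box.
\item[(W3)] An embedded \emph{triangle}, disjoint from the boxes, bounded by the initial subarcs of $\gamma_1,\gamma_2$ and an arc on $\Sigma$. It has a neighbourhood with orientation-preserving complex coordinates $(v,w)$ in which $E_1,E_2,\Sigma$ are the lines $v=0$, $w=0$, $v+w=1$, and in which it is the real triangle that these lines bound.
\end{enumerate}
We impose two conditions.
\begin{enumerate}
\item[(W4)] The strips and the triangle are pairwise disjoint, except that those based on consecutive subarcs of $\gamma_j$ share a corner. At such a corner, their sides on $\Sigma$ leave in different directions.
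\item[(W5)] Every box is joined to at least one axis. Every box of weight different from $1$ is joined to both axes.
\end{enumerate}

\begin{proposition}\label{wiring} Every such germ $C$ has a wiring with $e(\Sigma)=1-2g$ and $\operatorname{rk}(\Sigma)=g+u$.
\end{proposition}

\begin{proof} We use induction on the pair $(g,\,C\cdot E_1+C\cdot E_2)$, in lexicographic order. If $C$ is smooth and transverse to both axes, we straighten it near the origin and push it slightly off the origin. This creates a triangle, and there are no gaps and no boxes.

\step{Blowing up}
In all other cases we blow up the origin. Let $m$ be the multiplicity of $C$. After exchanging the axes if necessary, $C$ is not tangent to $E_1$, and we use the chart $(x,y)$ with $z=xy$. The strict transform $C'$ meets the exceptional curve $E=\{x=0\}$ in a single point, with intersection number $m$. If $C$ is tangent to $E_2$, this point is $(0,0)$; we call this the \emph{tangent case}. Otherwise we are in the \emph{transverse case}. Then $m \geq 2$, and after rescaling $z$ the point is $(0,1)$.

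As axes for $C'$ we take $E$ and the horizontal line through this point. Neither equals $C'$. If $m \geq 2$, then $g$ has dropped. If $m=1$, the sum of the intersection numbers has dropped. Hence $C'$ has a wiring $\Sigma'$ in a very small ball, with
\begin{equation}\label{old}
e(\Sigma')=1-2g+m(m-1), \qquad \operatorname{rk}(\Sigma')=g+u-h(m).
\end{equation}
In the tangent case, the horizontal axis is the strict transform of $E_2$. In the transverse case we forget the horizontal axis, its strips and the triangle. We then fill the boxes that are left without a strip. They have weight $1$ by (W5), so~\eqref{old} still holds.

\step{Normal form near $E$}
We claim that, after an isotopy preserving the axes, the wiring has the following form for $|x| \leq \varepsilon$, for some small $\varepsilon>0$. The surface $\Sigma'$ consists of the sheets $y=y_k$, where $0<y_1<\ldots<y_m$. The strip on the $k$-th gap of $E$ is
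\begin{equation}\label{normal}
x \in (-1)^k\,i\,[0,\varepsilon], \qquad y \in [y_k,y_{k+1}].
\end{equation}
In the tangent case, the triangle is given by~\eqref{normal} with $k=0$ and $y_0=0$. No box and no other strip enters this region.

To see this, first move the arc in $E$ onto a real segment and make the sheets horizontal. Near $E$, the strips and the triangle are described by nowhere vanishing normal vector fields along consecutive subarcs. By (W4), we may bend them near their corners so that consecutive fields are opposite at their common point. Taken with alternating signs, the fields then form a single nowhere vanishing field along an arc. An isotopy that rotates the normal planes of $E$ makes it constant, which gives~\eqref{normal}.

The product neighbourhoods of these strips can be taken to be fibred over $x$ near $E$. Indeed, both product structures are tubular neighbourhoods of a disc in $E$, with the two sheets among the normal discs and with the strip in a constant normal direction. Such neighbourhoods are unique up to isotopy. The same applies to the triangle, which near $E$ is a strip between $\Sigma'$ and the horizontal axis.

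\step{Blowing down}
The map $(x,y) \mapsto (x,xy)$ is a diffeomorphism on $\{x \neq 0\}$, where we keep using $y$ as a coordinate. It turns the sheets $y=y_k$ into $m$ lines through the origin. Choose
$$0<b<\frac{\varepsilon y_1}{2}, \qquad a_k=\frac{b}{y_k}, \qquad 0<a<a_m,$$
so that $a<a_m<\ldots<a_1<\varepsilon/2$. Choose $R>y_m$ and $\rho>0$ with $\rho<a$ and $R\rho<b$.

Take $c \in \Z^{m-1}$ from Lemma~\ref{twist} with $I=\emptyset$. Over $|x| \leq \rho$, replace the $m$ lines by the piece of Lemma~\ref{piece}. Outside the modified region we keep $C$. This is our new surface $\Sigma$, with new boxes $Q_1,\ldots,Q_{m-1}$ of total weight $h(m)$.

We now move the axes off this piece. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\varepsilon/2]$ and to $0$ on $[\varepsilon,\infty)$. Put
$$F_1=\{x=a\}, \qquad F_2=\{z=b\,\psi(|x|)\}.$$
We bend $F_1$ back to $E_1$ in the region $|x| \leq \varepsilon$, $|z|>R\varepsilon$, which contains nothing else. An isotopy of $B$ fixing the boundary takes $(F_1,F_2)$ to $(E_1,E_2)$. So it suffices to construct a wiring with axes $F_1,F_2$ and with the point $F_1 \cap F_2$ as origin.

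In the coordinates $(x,y)$, the axis $F_2$ is the graph of
$$\omega(x)=b\,\psi(|x|)/x.$$
The value $\omega(x)$ is a positive real number only if $x$ is. For $|x| \leq \varepsilon$, the surface $\Sigma$ meets $F_1$ in the points $(a,y_k)$ and $F_2$ in the points $(a_k,y_k)$, all of them positive.

The arc $\gamma_1 \subset F_1$ is the real segment from $y=b/a$ through $y_m,\ldots,y_1$. The arc $\gamma_2 \subset F_2$ begins over the real segment from $x=a$ through $a_m,\ldots,a_1$. In the transverse case it ends there. In the tangent case it continues over the path $\ell$ that follows the circle $|x|=a_1$ from $a_1$ to $ia_1$, and then the imaginary axis up to $i\varepsilon$. From there on it follows the old arc in the horizontal axis. Corners of paths are understood to be rounded.

\step{The new strips}
For each $k=1,\ldots,m-1$ we extend the three strips leaving $Q_k$. All three stay in the region
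\begin{equation}\label{region}
(-1)^k\operatorname{Im} x \geq 0, \qquad y \in [y_k,y_{k+1}].
\end{equation}

The first follows its ray out to $|x|=a$, then this circle to $x=a$. It ends on a gap of $F_1$.

For the second, let $s$ follow the ray $\arg s=(-1)^k\theta_2$ out to $|s|=a_k$, then this circle to $s=a_k$. The strip consists of the points $(x,y)$ with
$$x=s\,(y_k/y)^{\lambda(\arg s)}, \qquad y \in [y_k,y_{k+1}].$$
Here $\lambda$ is smooth, takes values in $[0,1]$, equals $1$ near $0$, and vanishes outside $[-\pi/4,\pi/4]$. The coordinates $(s,y)$ provide a product neighbourhood. Its fibre over $s=a_k$ is $xy=b$, so the strip ends on a gap of $F_2$. The circular part of the strip lies over $a_{k+1} \leq |x| \leq a_k$.

The third follows the imaginary axis, where it coincides with the old strip~\eqref{normal}, product neighbourhood included. It therefore joins $Q_k$ to the old box attached to the $k$-th gap of $E$.

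The three strips with the same $k$ lie over disjoint subsets of the $x$-plane. By~\eqref{region}, strips whose indices differ by two or more are disjoint. Strips with indices $k$ and $k+1$ can only meet where $x$ is real and $y=y_{k+1}$. This happens just at the common corners on $F_1$ and $F_2$, where their sides leave in opposite directions. By the property of $\omega$ noted above, and since $\omega(a)>y_m$, the strips meet the axes only at the stated ends.

\step{The new triangle}
As triangle we take the real region
$$a \leq x \leq a_m, \qquad y_m \leq y \leq b/x.$$
In the coordinates $(x,z)$ it is bounded by the three lines $x=a$, $z=b$ and $z=y_mx$, so it satisfies (W3). It can meet the strips above only at its corners $(a,y_m)$ and $(a_m,y_m)$. There its side on $\Sigma$ has real direction, while theirs have imaginary direction.

\step{The remaining gap}
In the tangent case one gap of $\gamma_2$ has no strip yet. It runs from $(a_1,y_1)$ to the first of the old intersection points. We obtain its strip from the old triangle.

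Over each point $x$ of $\ell$, take the straight segment from $\omega(x)$ to $y_1$ in the $y$-plane. At $x=a_1$ this is a point. At $x=i\varepsilon$ it is $[0,y_1]$, where it matches the old triangle. Together with the part of the old triangle outside $\{|x|<\varepsilon\}$, these segments form a bigon. One side is the gap in question, and the other lies on $\Sigma$.

The segments lie in $\{|y| \leq y_1\}$, and $\ell$ lies in the open upper half-plane except for its initial point. So the bigon misses the new strips with $k \geq 2$. It can meet those with $k=1$, or the new triangle, only at the corner $(a_1,y_1)$, where (W4) holds. At the other corner, (W4) is inherited from the old wiring. The interior of the bigon misses $\Sigma$, the boxes and the axes.

Each of the two parts of the bigon has a fibred neighbourhood in which $F_2$ and $\Sigma$ are sections, and the normal form makes the fibrations agree where the parts meet. Hence there are orientation-preserving complex coordinates $(s,t)$ near the bigon such that
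$$F_2=\{t=0\}, \qquad \Sigma=\{t=f(s)\},$$
and the bigon is the union of the segments from $0$ to $f(s)$, for $s \in [-1,1]$. The smooth function $f$ vanishes only at $\pm 1$. Near these points it is holomorphic with simple zeros: at one end it comes from $y_1-b/x$, at the other from the model in (W3). After multiplying $t$ by the nowhere vanishing smooth function $(1-s^2)/f(s)$, we have
$$\Sigma=\{s^2=1-t\}.$$

Now regard $t$ as the base coordinate and $s$ as the fibre coordinate. Then $\Sigma$ is a double cover with a simple branch point over $t=1$, and $F_2$ is a fibre. We declare a small bidisc around the branch point to be a new box, of weight $1$. This changes neither $e$ nor $\operatorname{rk}$. The rest of the bigon is a strip from this box to the gap.

\step{Merging}
Finally we merge each $Q_k$ with an old box along its third strip, by Lemma~\ref{merge}. All remaining strips join a box to a gap, and (W2), (W3) and (W4) hold.

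An old box that was joined to $E$ has absorbed some $Q_k$, so it is now joined to both axes. Every other box has weight $1$ and is joined to $F_2$. This is (W5).

To check that $\Sigma$ is connected, suppose that a component $Z$ does not reach $\partial B$. Closing it up inside the boxes gives a $2$-cycle in $B$, whose intersection number with each axis is zero. All intersection points are positive, so $Z$ misses the axes. The sides of the strips connect every boundary circle on a box to an axis, hence $Z$ is closed. By Lemma~\ref{piece}(i), every component of the inserted piece extends to a sheet that meets $F_1$. Thus $Z$ misses the inserted piece and is a closed component of $\Sigma'$, which is impossible. So every component contains the knot $C \cap \partial B$, and (W1) holds.

We have replaced $m$ discs by a piece with $e=m-m(m-1)$, and we have raised the total weight of the old boxes by $h(m)$. By~\eqref{old}, $e(\Sigma)=1-2g$ and $\operatorname{rk}(\Sigma)=g+u$.
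\end{proof}

The surface just constructed has the right rank, but this rank is spread over several boxes. The free exponents of Lemma~\ref{twist} allow us to collect it in one.

\begin{proposition}\label{single} For every algebraic knot $K$, there is a connected cobordism of Euler characteristic $u-g$ between $T(2,g+u+1)$ and $K$.
\end{proposition}

\begin{proof} The statement is trivial for the unknot. Let $C$ be a germ of multiplicity $m \geq 2$ with link $K$. We repeat the inductive step above with a different choice of $c$.

Let $B_0,\ldots,B_s$ be the distinct boxes of $\Sigma'$ that are joined to $E$, where $B_0$ is attached to the first gap. All other boxes have weight $1$, so the weights of $B_0,\ldots,B_s$ add up to $\operatorname{rk}(\Sigma')+s+1$. For each $j=1,\ldots,s$ select one gap attached to $B_j$, and let $I \subset \{2,\ldots,m-1\}$ be the set of their indices.

Lemma~\ref{twist} provides the exponents $c_k$ with $k \notin I$ and $k \geq 2$. We choose the exponents $c_k$ with $k \in I$ so that, for each $j \geq 1$, the weight of $B_j$ plus the sum of the $c_k$ over all gaps attached to $B_j$ is zero. This is possible because each of these $s$ equations involves exactly one index from $I$, and none involves $c_1$.

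The construction in the previous proof does not depend on the values of the $c_k$. It yields a connected surface with $e=1-2g$. After merging, the boxes $B_1,\ldots,B_s$ have weight $0$. By~\eqref{old}, the box $B_0$ has weight
$$\operatorname{rk}(\Sigma')+s+1+h(m)-s=g+u+1.$$
All further boxes have weight $1$. We fill every box except $B_0$, which keeps the surface connected, and apply~\eqref{euler}.
\end{proof}

\section{Distances}

We recall that $\tau(T(2,2r+1))=r$ and $\upsilon(T(2,2r+1))=-r$ for $r \geq 0$, and that both invariants change sign under mirroring~\cite{OS,OSS}. An algebraic knot $K$ is a positive braid closure, so $\tau(K)=g$~\cite{L}.

To bound $\upsilon(K)$ we use Zemke's inequality~\cite[Theorem~1.1]{Z} at $t=1$. Let $(W,F)$ be an oriented knot cobordism from $(S^3,K_1)$ to $(S^3,K_2)$ with $b_1(W)=b_2^+(W)=0$. Then
$$\upsilon(K_2) \geq \upsilon(K_1)-g(F)+\max_{\kappa}\frac{\kappa^2+b_2(W)-2\langle\kappa,[F]\rangle+2[F]\cdot[F]}{4},$$
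where $\kappa$ runs over the characteristic vectors of $W$.

Resolving the singularity shows that $K$ bounds a disc in a blown-up ball. In a diagonal basis, the class of this disc has coefficients $m_i$. Removing a small ball around a point of the disc gives a cobordism of genus zero from the unknot to $K$. Hence
$$\upsilon(K) \geq \sum_i \ \max_{a \text{ odd}} \frac{1-m_i^2-(a-m_i)^2}{4}=-u,$$
and for $r \geq 0$ we obtain
\begin{equation}\label{lower}
d(K,T(2,2r+1)) \geq \max\{g-r,\ r+\upsilon(K)\} \geq \max\{g-r,\ r-u\}.
\end{equation}

\step{Proof of Theorem~1}
Let $n=2r+1>0$. The links $T(2,n)$ and $T(2,g+u+1)$ differ by $|g+u+1-n|$ bands. Composing with the cobordism of Proposition~\ref{single}, we get a connected cobordism from $T(2,n)$ to $K$ of genus
$$\frac{g-u+|g+u-2r|}{2}=\max\{g-r,\ r-u\}.$$
So both inequalities in~\eqref{lower} are equalities, which proves~\eqref{formula}. Taking $r$ large, we recover the value $\upsilon(K)=-u$ (compare~\cite{FK,Z}). Since $u \leq g$, the maximum above equals $\max\{|g-r|,|r-u|\}$, as claimed.

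If $n=-(2r+1)<0$, then the two Seifert surfaces give a cobordism of genus $g+r$. This equals the difference of the values of $\tau$, and is at least the difference $u+r$ of the values of $\upsilon$. \qed

\step{Proof of Theorem~2}
If $k \leq g+u$, we add $g+u-k$ bands to the cobordism of Proposition~\ref{single}.

Conversely, suppose that the cobordism exists. If $k$ is even, it has genus $g-k/2$, and~\eqref{lower} gives $g-k/2 \geq k/2-u$. If $k$ is odd, one more band turns it into a cobordism from $T(2,k+2)$ of genus $g-(k-1)/2$, and~\eqref{lower} gives $g-(k-1)/2 \geq (k+1)/2-u$. In both cases $k \leq g+u$. \qed

\medskip
The cobordisms constructed here are smooth, and we do not claim that they come from complex curves or from subsurfaces in $S^3$. The optimal cobordisms of~\cite{F,BFLZ} do come from subsurfaces. This leaves the question whether the fibre surface of $A_{g+u}$ is always a minor, in the sense of~\cite{B}, of the fibre surface of $K$.

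\end{document}
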